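\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\IND}{\mathbf{1}}
\title{A short proof of quantum mixing on large Schreier graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the quantum ergodicity and quantum mixing theorems of Bordenave, Letrouit and Sabri for Schreier graphs converging to a Cayley graph. Their three main theorems, and the extension to finite coverings, all follow from the Cauchy--Schwarz inequality applied to one limit formula. Strong convergence and rapid decay are used only to show that the covariance of the observable decays.

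The argument also lowers the exponent in the fourth moment condition to the optimal threshold. For uncorrelated observables, it gives quantum ergodicity as soon as the limiting spectral measure has no atoms.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

When the geodesic flow of a compact manifold is ergodic, most Laplace eigenfunctions of high frequency equidistribute \cite{Shn,Zel87,CdV}. This property is called \emph{quantum ergodicity}. \emph{Quantum mixing}, which goes back to Zelditch \cite{Zel96}, concerns in addition the matrix elements of an observable between two different energies.

On graphs, the large parameter is the number of vertices. Anantharaman and Le Masson \cite{ALM} proved quantum ergodicity for regular expanders with few short cycles. Later works treated non-regular graphs converging to trees \cite{AS} and periodic graphs \cite{MS}. Bordenave, Letrouit and Sabri \cite{BLS} then proved both quantum ergodicity and quantum mixing for Schreier graphs whose limit is a Cayley graph with absolutely continuous spectrum, with no tree or lattice structure required. For related results on large hyperbolic surfaces, see \cite{HLMSU}.

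The purpose of this paper is to give a simpler proof of the main theorems of \cite{BLS}. It occupies Sections~\ref{s:general} and~\ref{s:proof}, and uses only basic spectral theory, the Weierstrass approximation theorem and the Cauchy--Schwarz inequality. No result of \cite{BLS} is assumed.

\subsection{Setup}

\paragraph{Cayley and Schreier graphs.}
Fix a finitely generated group $\Gamma$, with unit $e$, word length $|g|$ and left regular representation $\lambda$. For $N$ in an infinite set of integers, let $\Gamma$ act on $[N]=\{1,\dots,N\}$, and let $\rho_N(g)\delta_x=\delta_{g.x}$ be the associated permutation matrices. Throughout the paper, $\rho_N$ \emph{converges in distribution} to $\lambda$, that is,
\begin{equation}\label{e:BS}
|\{x\in[N]: g.x=x\}|=o(N)\qquad\text{for every } g\neq e.
\end{equation}
In geometric terms, the Schreier graphs of the actions converge to the Cayley graph in the sense of Benjamini and Schramm.

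Let $r\geq1$, and let $p=\sum_g p_g\,g$ be a finite sum with $p_g\in M_r(\CC)$ and $p_{g^{-1}}=p_g^*$. We study the self-adjoint operators
$$
P=\sum_g p_g\otimes\lambda(g)\quad\text{on }\CC^r\otimes\ell^2(\Gamma),\qquad
P_N=\sum_g p_g\otimes\rho_N(g)\quad\text{on }\CC^r\otimes\CC^N.
$$
For $r=1$ these are weighted adjacency operators of Cayley and Schreier graphs. General $r$ is the setting of finite coverings in \cite[Section~5]{BLS}. We write $A(x,y)\in M_r(\CC)$ for the blocks of an operator $A$, and $\|\cdot\|_2$ for Euclidean and Hilbert--Schmidt norms.

Let $R^z=(P-z)^{-1}$ and $\Im R^z=(R^z-(R^z)^*)/(2\ii)$. The spectral assumption is that, for a compact interval $I_0$ and a constant $C_0\geq 1$,
\begin{equation}\label{e:AC}
C_0^{-1}\leq \Tr\,(\Im R^{E+\ii\eta})(e,e)\leq C_0\qquad\text{for all } E\in I_0,\ 0<\eta\leq1.
\end{equation}
We fix a compact interval $I$ of positive length in the interior of $I_0$.

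\paragraph{Quantum ergodicity and quantum mixing.}
Let $T\subset\Gamma$ be finite. A \emph{$T$-local observable} is a sequence of operators $K_N$ on $\CC^r\otimes\CC^N$ such that $\|K_N(y,x)\|_2\leq1$ for all $x,y$, and $K_N(y,x)=0$ when $y\notin T.x$. For a function $k$ on $[N]$, set $\langle k\rangle=\frac1N\sum_xk(x)$. The \emph{average} of $K_N$ is
$$
\langle K_N\rangle=\sum_{t\in T}\langle k_{N,t}\rangle\otimes\rho_N(t),\qquad\text{where } k_{N,t}(x)=K_N(t.x,x).
$$
Its \emph{components} are the $r^2|T|$ centered vectors $a_N^{tij}\in\CC^N$ given by
$$
a_N^{tij}(x)=\bigl(k_{N,t}(x)-\langle k_{N,t}\rangle\bigr)_{ij},\qquad t\in T,\quad i,j\in[r].
$$
Each component $a_N$ is orthogonal to the constant vector $1$, and satisfies $\|a_N\|_\infty\leq2$ and $\|a_N\|_2^2\leq N$. Its \emph{covariance} is the function
\begin{equation}\label{e:cov}
\sigma_N(g)=\frac1N\langle a_N,\rho_N(g)a_N\rangle=\frac1N\sum_{x\in[N]}\overline{a_N(g.x)}\,a_N(x).
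\end{equation}
Note that $|\sigma_N|\leq 1$ and $\sigma_N(g^{-1})=\overline{\sigma_N(g)}$.

Let $(\varphi_\alpha)$ be an arbitrary orthonormal eigenbasis of $P_N$, with eigenvalues $(\lambda_\alpha)$. Set $\Lambda_J=\{\alpha:\lambda_\alpha\in J\}$ and $J_E^\eta=[E-\eta,E+\eta]$. With the convention $0/0=0$, define
$$
L_N^\eta(K)=\sup_{E_1,E_2\in I}\ \frac{1}{|\Lambda_{J_{E_1}^\eta}|}\sum_{\alpha\in\Lambda_{J_{E_1}^\eta}}\ \sum_{\beta\in\Lambda_{J_{E_2}^\eta}}|\langle\varphi_\beta,K\varphi_\alpha\rangle|^2 .
$$
\emph{Quantum mixing} in $I$ (small scale quantum weak mixing, in the terminology of \cite{BLS}) is the statement
\begin{equation}\label{e:QM}
\lim_{\eta\to0}\limsup_{N\to\infty}L_N^\eta\bigl(K_N-\langle K_N\rangle\bigr)=0,
\end{equation}
and \emph{quantum ergodicity} in $I$ is the statement
\begin{equation}\label{e:QE}
\lim_{N\to\infty}\frac1{|\Lambda_I|}\sum_{\alpha\in\Lambda_I}\bigl|\langle\varphi_\alpha,(K_N-\langle K_N\rangle)\varphi_\alpha\rangle\bigr|^2=0.
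\end{equation}

\subsection{Quantum mixing for three classes of observables}

The theorem involves the following properties of the observable, of the group and of the actions.

\begin{definition}\label{d:uncorr}
A $T$-local observable is asymptotically uncorrelated if the covariance of each of its components satisfies $\lim_{|g|\to\infty}\limsup_{N\to\infty}|\sigma_N(g)|=0$.
\end{definition}

The complex conjugate in \eqref{e:cov} is not printed in \cite[Definition~1.1]{BLS}, but it is present in the proof and in the matrix version of the definition \cite[Sections~4.2 and~5.2]{BLS}.

\begin{definition}[\cite{Haa,Jol}]\label{d:RD}
The group $\Gamma$ has the rapid decay (RD) property with exponent $C_1>0$ if there is $C>0$ such that $\|\lambda(q)\|_\op\leq Cn^{C_1}\|q\|_2$ whenever $n\geq1$ and $q\in\CC[\Gamma]$ is supported in $\{|g|\leq n\}$.
\end{definition}

\begin{definition}\label{d:strong}
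The sequence $\rho_N$ converges strongly if, besides \eqref{e:BS}, one has $\|\rho_N(q)_{|1^\perp}\|_\op\to\|\lambda(q)\|_\op$ for every $q\in\CC[\Gamma]$.
\end{definition}

The RD property is used together with the fourth moment condition
\begin{equation}\label{e:fourth}
\lim_{\eta\to0}\ \sup_{E\in I}\ \sum_{g\in\Gamma}\eta^2\,\|(\Im R^{E+\ii\eta})(e,g)\|_2^4\,|g|^{s}=0.
\end{equation}

\begin{theorem}\label{t:main}
Assume \eqref{e:BS}. There are subspaces $H_N\subset\CC^N$, depending only on the sequence $(\rho_N)$, with $1\in H_N$ and $\dim H_N=o(N)$, for which the following is true. Let $P$ satisfy \eqref{e:AC}, and let $(K_N)$ be a $T$-local observable. Then \eqref{e:QM} and \eqref{e:QE} hold, for every choice of orthonormal eigenbases, in each of these cases:
\begin{enumerate}[(i)]
\item $(K_N)$ is asymptotically uncorrelated;
\item $\Gamma$ has the RD property with exponent $C_1$, \eqref{e:fourth} holds for some $s>2C_1$, and the components of $K_N$ lie in $H_N^\perp$;
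\item $\Gamma$ has the RD property with exponent $C_1$, \eqref{e:fourth} holds for some $s>2C_1$, and $\rho_N$ converges strongly.
\end{enumerate}
\end{theorem}

For $r=1$, the three cases contain Theorems~1.3, 1.5 and~1.7 of \cite{BLS}. For general $r$, they contain Theorem~5.3 there. In case (ii), the hypothesis of \cite{BLS} reads $k_{N,t}\in(M_r(\CC)\otimes H_N)^\perp$. It implies ours, since $1\in H_N$ forces $\langle k_{N,t}\rangle=0$.

The statement is stronger than that of \cite{BLS} in two respects. First, $s>2C_1+1$ is required there. Our threshold $2C_1$ cannot be lowered in case (iii), see Section~\ref{s:sharp}. Second, a single space $H_N$ serves for all $r$, $p$, $I$ and $T$.

\begin{remark}[Relative strong convergence]\label{r:relative}
The proof shows that in case (ii) one may use any subspaces $H_N\ni1$ such that
\begin{equation}\label{e:relative}
\limsup_{N\to\infty}\|\rho_N(q)_{|H_N^\perp}\|_\op\leq2\|\lambda(q)\|_\op\qquad\text{for all }q\in\CC[\Gamma].
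\end{equation}
Here the restriction is a map from $H_N^\perp$ to $\CC^N$, and $H_N$ need not be invariant. This includes strong convergence relative to an invariant subspace containing the constants, as in \cite[Remark~1.8]{BLS}.
\end{remark}

\subsection{Proof ideas and further discussion}

\emph{Proof ideas.} Take $r=1$ and a real, centered, diagonal observable $a_N$ whose covariance converges to $\sigma$. For all continuous real functions $f$ and $h$, one has the exact formula
$$
\lim_{N\to\infty}\frac1N\sum_{\alpha,\beta}f(\lambda_\alpha)h(\lambda_\beta)|\langle\varphi_\beta,a_N\varphi_\alpha\rangle|^2=\bigl\langle h(P)\delta_e,\ \sigma\cdot f(P)\delta_e\bigr\rangle_{\ell^2(\Gamma)},
$$
where the dot is the pointwise product. By Cauchy--Schwarz, it is enough to show that multiplication by $\sigma$ nearly annihilates $f(P)\delta_e$ when $f$ is a narrow bump. In case (i), this holds because $\sigma$ vanishes at infinity and $f(P)\delta_e$ spreads out. In cases (ii) and (iii), we apply the RD inequality to $\sigma$ itself. This puts $\sigma$ in a weighted $\ell^2$ space, and a second use of Cauchy--Schwarz produces exactly the sum in \eqref{e:fourth}.

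\smallskip
\emph{Comparison with the original proof.} In \cite{BLS}, each pair of energies and each scale $\eta$ gives an element $q\in\CC[\Gamma]$, built from polynomial approximations of two resolvents. The main task is then to bound $\rho_N(q)$. The approximation errors have to be followed through $\ell^\infty$, $\ell^2$ and operator norm estimates. The space $H_N$ is assembled over nets of energies and dyadic scales. The argument is run a second time for $r>1$, where $q$ is no longer self-adjoint.

Here there is no such operator to estimate, and no approximation error survives the limit formula. The two lemmas which deal with the RD property and with $H_N$ involve neither $P$, nor an energy, nor a scale. Matrix coefficients need no separate treatment.

\smallskip
\emph{Origin of the ingredients.} We keep from \cite{BLS} the expression of the quantum variance as a trace, the use of Poisson kernels as majorants, and the idea of forming $H_N$ from outlying eigenvectors. For case (i), \cite[Section~4.2]{BLS} already expands the trace in terms of the covariance, and our last step in that case is the same as theirs. The limit formula is a counterpart, for finite graphs, of a standard computation relating mixing actions to mixing subalgebras of crossed products, see \cite{JS,CFM}. Lemma~\ref{l:RD} is Haagerup's argument for positive definite functions on free groups \cite[Section~3]{Haa}. Related forms of the RD property, due to Breuillard and to Perrone, are recorded in \cite[Section~4]{Cha}.

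\smallskip
\emph{Rates of convergence.} Our proof lets $N\to\infty$ first. It does not address the rates that \cite[Appendix~C]{BLS} derives under additional quantitative hypotheses.

\subsection{Organization of the paper}

Section~\ref{s:general} bounds the quantum variance in terms of the covariance. Section~\ref{s:proof} deduces Theorem~\ref{t:main}. Section~\ref{s:compl}, which is not needed for the theorem, gives an application to spectral measures without atoms and shows that the threshold for $s$ is optimal.

\section{Quantum mixing and covariance estimates}\label{s:general}

\subsection{Spectral identities}

The spectra of $P$ and $P_N$ lie in $[-b,b]$, where $b=\sum_g\|p_g\|_\op$. For $f:\R\to\R$ continuous, set
$$
\hat f(g)=f(P)(g,e)\in M_r(\CC).
$$
The spectral measure $\mu$ of $P$, of total mass $r$, is defined by $\int f\dd\mu=\Tr\hat f(e)$. We have
\begin{equation}\label{e:planch}
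\sum_{g}\|\hat f(g)\|_2^2=\int f^2\dd\mu,\qquad\text{and}\qquad \|\hat f(g)\|_2\leq\int f\dd\mu\quad\text{if } f\geq0.
\end{equation}
Indeed, both sides of the equality are $\Tr f(P)^2(e,e)$. If $f\geq0$, then $f(P)$ is a non-negative operator commuting with right translations. Hence $|\hat f(g)_{ij}|^2\leq\hat f(e)_{ii}\hat f(e)_{jj}$, and summing over $i,j$ gives the inequality.

When $f$ is a polynomial, $\hat f(g)$ is the coefficient of $g$ in $f(p)$. So $\hat f$ has finite support and
\begin{equation}\label{e:poly}
f(P_N)=\sum_g\hat f(g)\otimes\rho_N(g).
\end{equation}
By \eqref{e:BS}, $\frac1N\Tr f(P_N)\to\Tr\hat f(e)$. The Weierstrass theorem then gives the classical fact that
\begin{equation}\label{e:weak}
\frac1N\sum_\alpha\delta_{\lambda_\alpha}\longrightarrow\mu\quad\text{weakly}.
\end{equation}

Now assume \eqref{e:AC}. By Stieltjes inversion, $\mu$ has a density bounded below by $1/(\pi C_0)$ in the interior of $I_0$. From now on, $\eta\in(0,1]$ is smaller than the distance from $I$ to $\R\setminus I_0$. Each $J_E^\eta$ with $E\in I$ contains one of finitely many intervals $[k\eta,(k+1)\eta]$, $k\in\Z$. Applying \eqref{e:weak} to these intervals, we get, for fixed $\eta$ and $N$ large,
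\begin{equation}\label{e:count}
|\Lambda_{J_E^\eta}|\geq\frac{N\eta}{4C_0}\qquad\text{for all }E\in I.
\end{equation}

\subsection{Reduction to quantum mixing for one component}\label{s:reduction}

Cut $I$ into $m$ closed intervals of length $2\eta=|I|/m$. Every point of $I$ lies in at most two of them, so for any matrix $K$,
$$
\sum_{\alpha\in\Lambda_I}|\langle\varphi_\alpha,K\varphi_\alpha\rangle|^2\leq2\,|\Lambda_I|\,L_N^\eta(K).
$$
Letting $N\to\infty$ and then $m\to\infty$, we see that \eqref{e:QM} implies \eqref{e:QE}.

Next, let $U_{ij}$ be the matrix units of $M_r(\CC)$. We have
\begin{equation}\label{e:decomp}
K_N-\langle K_N\rangle=\sum_{t\in T}\sum_{i,j\in[r]}U_{ij}\otimes\rho_N(t)\,{\rm diag}(a_N^{tij})+Z_N,
\end{equation}
where $Z_N(y,x)=\bigl(1-|\{t\in T:t.x=y\}|\bigr)K_N(y,x)$. The block column of $Z_N$ indexed by $x$ has at most $|T|$ non-zero blocks, each of norm at most $|T|$. It vanishes unless $t.x=t'.x$ for some $t\neq t'$ in $T$. Thus $\|Z_N\|_2^2=o(N)$ by \eqref{e:BS}, and $L_N^\eta(Z_N)\to0$ for fixed $\eta$ by \eqref{e:count}.

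Since $\sqrt{L_N^\eta}$ is a seminorm, it suffices to prove that $\lim_{\eta\to 0}\limsup_{N\to\infty}L_N^\eta(B_N)=0$ for a single term
\begin{equation}\label{e:BN}
B_N=U_{ij}\otimes\rho_N(t)D_N,\qquad D_N={\rm diag}(a_N),\qquad a_N=a_N^{tij}.
\end{equation}
We fix such a term. Let $\sigma_N$ be the covariance of $a_N$, and let $\Sigma$ be the set of pointwise limits of subsequences of $(\sigma_N)$.

\subsection{A general bound on quantum variance}

The next proposition uses no assumption other than \eqref{e:BS}.

\begin{proposition}\label{p:key}
For all continuous $f,h:\R\to\R$,
$$
\limsup_{N\to\infty}\frac1N\sum_{\alpha,\beta}f(\lambda_\alpha)h(\lambda_\beta)|\langle\varphi_\beta,B_N\varphi_\alpha\rangle|^2\leq\|h\|_{L^2(\mu)}\ \sup_{\sigma\in\Sigma}\Bigl(\sum_g|\sigma(g)|^2\,\|\hat f(g)\|_2^2\Bigr)^{1/2}.
$$
\end{proposition}

\begin{proof}
The quantity under the $\limsup$ is
$$
\Phi_N(f,h)=\frac1N\Tr\bigl(B_Nf(P_N)B_N^*h(P_N)\bigr).
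$$
Since $\Gamma$ is countable and $|\sigma_N|\leq1$, we may pass to a subsequence along which $\Phi_N(f,h)$ tends to its upper limit and $\sigma_N$ tends to some $\sigma\in\Sigma$. We claim that
\begin{equation}\label{e:limit}
\lim_{N\to\infty}\Phi_N(f,h)=\sum_g\overline{\sigma(g)}\ \hat f(g)_{jj}\ \hat h(tg^{-1}t^{-1})_{ii}.
\end{equation}
As $g\mapsto tg^{-1}t^{-1}$ is a bijection of $\Gamma$, the proposition follows from \eqref{e:limit} by Cauchy--Schwarz and \eqref{e:planch}.

Both $\Phi_N$ and the right-hand side of \eqref{e:limit} are bilinear in $(f,h)$, and are bounded in modulus by $r\sup_{[-b,b]}|f|\,\sup_{[-b,b]}|h|$. For $\Phi_N$ this holds because $\|B_N\|_2^2\leq N$, and for the right-hand side it follows from \eqref{e:planch}. By the Weierstrass theorem, it is therefore enough to prove \eqref{e:limit} for polynomials.

For polynomials, expand $f(P_N)$ and $h(P_N)$ by \eqref{e:poly}, naming the summation variables $g$ and $tut^{-1}$. Since $\Tr(U_{ij}XU_{ji}Y)=X_{jj}Y_{ii}$, we obtain the finite sum
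$$
\Phi_N(f,h)=\sum_{g,u}\hat f(g)_{jj}\ \hat h(tut^{-1})_{ii}\ \frac1N\Tr\bigl(D_N\rho_N(g)D_N^*\rho_N(u)\bigr).
$$
The last factor equals
$$
\frac1N\sum_{x\,:\,gu.x=x}a_N(x)\,\overline{a_N(u.x)}.
$$
If $gu\neq e$, it tends to $0$ by \eqref{e:BS}, because $\|a_N\|_\infty\leq2$. If $gu=e$, it equals $\sigma_N(g^{-1})$, which tends to $\overline{\sigma(g)}$. This proves \eqref{e:limit}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Quantum mixing estimate}

For $E\in I$, set
$$
f_{E,\eta}(x)=\frac{\eta^2}{(x-E)^2+\eta^2},\qquad w_{E,\eta}(g)=\frac1\eta\|\hat f_{E,\eta}(g)\|_2^2=\eta\,\|(\Im R^{E+\ii\eta})(e,g)\|_2^2.
$$
The last equality holds because $f_{E,\eta}(P)=\eta\,\Im R^{E+\ii\eta}$ is self-adjoint. By \eqref{e:AC}, we have $\int f_{E,\eta}^2\dd\mu\leq\int f_{E,\eta}\dd\mu\leq C_0\eta$. So \eqref{e:planch} gives
\begin{equation}\label{e:w}
\sum_gw_{E,\eta}(g)\leq C_0\qquad\text{and}\qquad \sup_g w_{E,\eta}(g)\leq C_0^2\,\eta.
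\end{equation}

Choose a finite set $\mathcal E\subset I$ meeting every $J_E^\eta$ with $E\in I$. If $E'\in\mathcal E\cap J_E^\eta$, then $5f_{E',\eta}\geq1$ on $J_E^\eta$. Together with \eqref{e:count}, this shows that for $N$ large,
$$
L_N^\eta(B_N)\leq\frac{100\,C_0}{\eta}\max_{E_1,E_2\in\mathcal E}\Phi_N(f_{E_1,\eta},f_{E_2,\eta}).
$$
Applying Proposition~\ref{p:key} to these finitely many pairs, we find
\begin{equation}\label{e:main}
\limsup_{N\to\infty}L_N^\eta(B_N)\leq100\,C_0^{3/2}\sqrt{\Delta(\eta)},\qquad\text{where}\quad\Delta(\eta)=\sup_{\sigma\in\Sigma,\,E\in I}\ \sum_g|\sigma(g)|^2\,w_{E,\eta}(g).
\end{equation}
It remains to check, in each case of the theorem, that $\Delta(\eta)\to0$ as $\eta\to0$.

\subsection{Proof of case (i)}

Let $\varepsilon>0$. By Definition~\ref{d:uncorr}, there is a finite set $F\subset\Gamma$ outside which $|\sigma|\leq\varepsilon$ for all $\sigma\in\Sigma$. Since $|\sigma|\leq 1$, \eqref{e:w} gives
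$$
\Delta(\eta)\leq C_0\,\varepsilon^2+C_0^2\,|F|\,\eta.
$$
Let $\eta\to0$ and then $\varepsilon\to0$. \qed

\subsection{Proof of cases (ii) and (iii)}

We need two lemmas. The first turns the RD property into decay of the covariance.

\begin{lemma}\label{l:RD}
Let $\Gamma$ have the RD property with exponent $C_1$, and let $s>2C_1$. There is a constant $A$ such that every function $\sigma:\Gamma\to\CC$ with
\begin{equation}\label{e:tempered}
\Bigl|\sum_gq_g\,\sigma(g)\Bigr|\leq2\|\lambda(q)\|_\op\qquad\text{for all }q\in\CC[\Gamma]
\end{equation}
satisfies $\sum_{g\neq e}|\sigma(g)|^2|g|^{-s}\leq A$.
\end{lemma}

\begin{proof}
Take $q=\sum_{|g|\leq n}\overline{\sigma(g)}\,g$. Then $\|q\|_2^2\leq2\|\lambda(q)\|_\op\leq2Cn^{C_1}\|q\|_2$, and so
$$
\sum_{|g|\leq n}|\sigma(g)|^2\leq4C^2n^{2C_1}.
$$
The elements with $2^k\leq|g|<2^{k+1}$ therefore contribute at most $4C^2\,2^{2C_1(k+1)-sk}$ to the weighted sum. These bounds are summable over $k\geq 0$.
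\end{proof}

The second lemma provides the spaces $H_N$ of the theorem.

\begin{lemma}\label{l:HN}
Under \eqref{e:BS}, there are subspaces $H_N\ni1$ of dimension $o(N)$ satisfying \eqref{e:relative}.
\end{lemma}

\begin{proof}
List as $q_1,q_2,\dots$ the non-zero elements of $\CC[\Gamma]$ with coefficients in $\mathbb Q+\ii\mathbb Q$. Let $W_{N,k}$ be the span of the eigenvectors of $\rho_N(q_k^*q_k)$ with eigenvalue at least $4\|\lambda(q_k)\|_\op^2$. The spectral measure of $\lambda(q_k^*q_k)$ is supported in $[0,\|\lambda(q_k)\|_\op^2]$. Hence \eqref{e:weak}, applied with $p=q_k^*q_k$, gives $\dim W_{N,k}=o(N)$ for each $k$.

Let $m_N$ be the largest $m\leq N$ such that $\sum_{k\leq m}\dim W_{N,k}\leq N/m$. The value $m=1$ always qualifies, and any fixed $m$ does for $N$ large, so $m_N\to\infty$. Put
$$
H_N=\CC1+\sum_{k\leq m_N}W_{N,k}.
$$
Then $\dim H_N\leq1+N/m_N=o(N)$. Once $m_N\geq k$, every $v\in H_N^\perp$ satisfies $\|\rho_N(q_k)v\|_2\leq2\|\lambda(q_k)\|_\op\|v\|_2$. This is \eqref{e:relative} for $q=q_k$. It extends to all $q$, because the $q_k$ are dense for the $\ell^1$ norm, which dominates the operator norm in any unitary representation.
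\end{proof}

We can now conclude. We have $a_N\in H_N^\perp$ in case (ii), and $a_N\in1^\perp$ in case (iii). Recall also that $\|a_N\|_2^2\leq N$. By Lemma~\ref{l:HN} in the first case and by strong convergence in the second, every $\sigma\in\Sigma$ satisfies
$$
\Bigl|\sum_gq_g\,\sigma(g)\Bigr|\leq\limsup_{N\to\infty}\frac1N\bigl|\langle a_N,\rho_N(q)a_N\rangle\bigr|\leq2\|\lambda(q)\|_\op\qquad\text{for all } q\in\CC[\Gamma].
$$
So Lemma~\ref{l:RD} applies to $\sigma$. In the sum defining $\Delta(\eta)$, bound the term $g=e$ by \eqref{e:w}. For the other terms, use $|\sigma|^2\leq|\sigma|$ and Cauchy--Schwarz. This yields
$$
\Delta(\eta)\leq C_0^2\,\eta+\sqrt A\ \sup_{E\in I}\Bigl(\sum_gw_{E,\eta}(g)^2\,|g|^s\Bigr)^{1/2}.
$$
The sum on the right is the one in \eqref{e:fourth}, so $\Delta(\eta)\to0$. This proves Theorem~\ref{t:main} and Remark~\ref{r:relative}. \qed

\section{An application, and necessity of the exponent}\label{s:compl}

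\subsection{Quantum ergodicity without absolute continuity}

Proposition~\ref{p:key} does not rely on \eqref{e:AC}, and this has the following consequence.

\begin{corollary}\label{c:atomless}
Assume \eqref{e:BS}, but not \eqref{e:AC}. Let $I$ be a compact interval which contains no atom of $\mu$ and satisfies $\mu(I)>0$. Then quantum ergodicity \eqref{e:QE} holds for every asymptotically uncorrelated $T$-local observable and every choice of orthonormal eigenbases.
\end{corollary}

\begin{proof}
By \eqref{e:weak}, $|\Lambda_I|/N\to\mu(I)>0$. In view of \eqref{e:decomp} and $\|Z_N\|_2^2=o(N)$, it is enough to show that $\sum_{\alpha\in\Lambda_I}|\langle\varphi_\alpha,B_N\varphi_\alpha\rangle|^2=o(N)$ for $B_N$ as in \eqref{e:BN}.

Take $\varepsilon$ and $F$ as in the proof of case (i), and let $J\subset I$ be a closed interval. Apply Proposition~\ref{p:key} and \eqref{e:planch} with $h=f$ and $\IND_J\leq f\leq1$, and then let $f$ decrease to $\IND_J$. We get
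$$
\limsup_{N\to\infty}\frac1N\sum_{\alpha\in\Lambda_J}|\langle\varphi_\alpha,B_N\varphi_\alpha\rangle|^2\leq\mu(J)\bigl(\varepsilon^2+|F|\,\mu(J)\bigr)^{1/2}.
$$
As there are no atoms, $I$ can be cut into finitely many closed intervals $J$ with disjoint interiors and $|F|\,\mu(J)\leq\varepsilon^2$. The corresponding bounds add up to at most $\sqrt2\,\varepsilon\,\mu(I)$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{example}
Linnell \cite{Lin} proved that if $\Gamma$ is torsion-free and has a free normal subgroup with elementary amenable quotient, then $\lambda(q)$ is injective for every non-zero $q\in\CC[\Gamma]$. This applies to torsion-free nilpotent groups. It also applies to orientable surface groups, in which the kernel of a surjection onto $\Z$ is free.

For such a group, let $r=1$ and $p\notin\CC e$. Taking $q=p-Ee$ shows that $P$ has no eigenvalue, so $\mu$ has no atom. Corollary~\ref{c:atomless} thus holds on the whole spectrum. For surface groups of genus at least $2$, the existence of absolutely continuous spectrum is raised as an open question in \cite{BLS}.
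\end{example}

\subsection{Necessity of the threshold $2C_1$}\label{s:sharp}

We use the example of \cite[Proposition~7.2]{BLS}. Let $\Gamma=\Z$ act on $\Z/N\Z$ by translations, let $P$ be the adjacency operator of $\Z$, and take $I_0=[-1,1]$ and $I=[-\frac12,\frac12]$. The RD property holds with $C_1=1/2$, since $\|\lambda(q)\|_\op\leq\|q\|_1\leq\sqrt{3n}\,\|q\|_2$ for $q$ supported in $[-n,n]$. Strong convergence follows by diagonalizing $\rho_N$ in the Fourier basis. Condition \eqref{e:AC} holds because $\mu$ is the arcsine law on $[-2,2]$.

For $|E|\leq1$ and $0<\eta\leq1$, write $z=E+\ii\eta=\zeta+\zeta^{-1}$ with $|\zeta|<1$. Then
$$
R^z(0,n)=R^z(n,0)=\frac{\zeta^{|n|}}{\zeta-\zeta^{-1}}.
$$
Here $|\zeta-\zeta^{-1}|^2=|z^2-4|\geq3$, and $\eta\leq|\zeta|^{-1}-|\zeta|$ forces $|\zeta|\leq \exp(-\eta/3)$. The sum in \eqref{e:fourth} is therefore $O(\eta^{1-s})$, so \eqref{e:fourth} holds for every $0<s<1=2C_1$.

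On the other hand, multiplication by $\exp(2\pi\ii x/N)$ is a diagonal observable $K_N$ with zero average. It sends each vector of the Fourier eigenbasis to the next one, whose eigenvalue differs by at most $4\pi/N$. Hence
$$
L_N^\eta(K_N)\geq|\Lambda_{J_0^{\eta-4\pi/N}}|\big/|\Lambda_{J_0^\eta}|\longrightarrow1\qquad\text{as }N\to\infty,
$$
and quantum mixing fails. So no exponent $s<2C_1$ suffices in Theorem~\ref{t:main}(iii). We make no claim about $s=2C_1$.

\end{document}
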